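\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Fourier coefficients of restricted eigenfunctions at the spectral edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a submanifold of codimension $m$ in a compact Riemannian $n$-manifold $M$, and let $e_j$, $\psi_k$ be Laplace eigenbases of $M$ and $H$ with frequencies $\lambda_j$, $\mu_k$. Wyman, Xi and Zelditch found the asymptotics of $\sum|\int_He_j\overline{\psi_k}|^2$ over $\lambda_j\le\lambda$ when $\mu_k/\lambda_j$ is confined to a compact subinterval of $(0,1)$. We prove a two-term formula which is uniform down to the ratio $0$ and across the edge $\mu_k/\lambda_j=1$, for every smooth $H$. The second term is an Airy profile of order $\lambda^{n-m/3}$ determined by the second fundamental form. At the edge the remainder is sharp, up to a factor $\lambda^\eps$ when $m\le2$ and the normal curvature has zeros. We deduce the asymptotics of the mass in the forbidden region $\mu_k>\lambda_j$ and of ladder sums of slope one.
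\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Throughout, $M$ is a smooth closed Riemannian manifold of dimension $n$, and $H\subset M$ is a smooth closed embedded submanifold of dimension $d\ge1$ and codimension $m=n-d\ge1$. Choose orthonormal bases with $\Delta_Me_j=-\lambda_j^2e_j$ and $\Delta_H\psi_k=-\mu_k^2\psi_k$, and write
\[
N_{jk}=\Big|\int_He_j\overline{\psi_k}\,dV_H\Big|^2 .
\]
The main theorem of Wyman, Xi and Zelditch \cite[Theorem 1.1]{WXZ1} says that, for $[a,b]$ in a compact subset of $(0,1)$,
\begin{equation}\label{old}
\sum_{\substack{\lambda_j\le\lambda\\ \mu_k/\lambda_j\in[a,b]}}N_{jk}
=\frac{C_{H,M}}n\,\lambda^n\int_a^bt^{d-1}(1-t^2)^{\frac m2-1}\,dt+O(\lambda^{n-1}),
\end{equation}
where $C_{H,M}=(2\pi)^{-n}\vol S^{d-1}\vol S^{m-1}\vol H$. Sums in which $k$ is fixed are older. They were treated by Zelditch \cite{Z92} and refined in \cite{CG,WX,Ch}.

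The ratio $\mu_k/\lambda_j=1$ corresponds to geodesics of $M$ tangent to $H$. It separates the classically allowed frequencies from the forbidden ones, and the clean composition calculus behind \eqref{old} breaks down there. The sequel \cite{WXZ2} treats thin ladders of slope $c<1$. It leaves open the transition across $c=1$, and the case $c=1$ for curved $H$. Zelditch \cite{Z22} treated ladders of slope $1$ when $H$ is totally geodesic. For individual eigenfunctions and hypersurfaces, Christianson, Hassell and Toth \cite{CHT} and Galkowski \cite{Ga} proved upper bounds on the two sides of the edge, down to distances of about $\lambda^{-2/3}$. To our knowledge no asymptotic formula at the edge has been proved for general curved $H$.

We give such a formula, with no hypothesis on $H$. An Airy function is to be expected. Berry \cite{Be} predicted Airy behavior for spectral Wigner functions near an energy surface, and Hanin and Zelditch \cite{HZ} proved results of this kind. Weighted Airy functions like $\Phi$ below, and their contour integrals, appear in the work of Hanin, Zelditch and Zhou \cite{HZZ} on the harmonic oscillator. The cubic phase that produces them here is the one used by Burq, G\'erard and Tzvetkov \cite{BGT} for restrictions to curved curves.

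\subsection{Statement of Results}

It is convenient to work with the tails
\[
T(c,\lambda)=\sum_{\lambda_j\le\lambda,\ \mu_k>c\lambda_j}N_{jk},
\qquad
V(c)=C_{H,M}\int_{\min(c,1)}^1t^{d-1}(1-t^2)^{\frac m2-1}\,dt .
\]
Let $SH$ be the unit tangent bundle of $H$, with Liouville measure $dv$ of mass $\vol S^{d-1}\vol H$. Put $\kappa(v)=|\mathrm{II}(v,v)|$, where $\mathrm{II}$ is the second fundamental form. Define
\[
\Phi(u,\beta)=\int_\R(u+\beta x)_+^{m/2}\Ai(x)\,dx\quad(\beta>0),\qquad \Phi(u,0)=u_+^{m/2},
\]
and, with $\omega_m=\pi^{m/2}/\Gamma(\frac m2+1)$,
\begin{align*}
\mathcal P(y)&=\frac{\omega_m}{(2\pi)^n}\int_0^1\!\int_{SH}\Phi\big(2y,(\kappa(v)/t)^{2/3}\big)\,dv\;t^{n-1}dt,\\
\mathcal A(y)&=\mathcal P(y)-\frac{C_{H,M}}{nm}(2y)_+^{m/2}.
\end{align*}
Thus $\mathcal A=0$ if $H$ is totally geodesic. We distinguish two cases. In \emph{case} (I), either $m\ge3$ or $\kappa$ has no zeros. In \emph{case} (II), $m\le2$ and $\kappa$ has a zero. Fix any $\eps>0$ and set
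\[
R=R(c,\lambda)=
\begin{cases}
\lambda^{n-1}\big(|1-c|+\lambda^{-2/3}\big)^{\frac m2-1}&\text{in case (I)},\\[2pt]
\lambda^{n-1}\big(|1-c|+\lambda^{-1}\big)^{\frac m2-1-\eps}&\text{in case (II)}.
\end{cases}
\]
We write $\jb x=1+|x|$. Implied constants may depend on $M$, $H$ and $\eps$, but never on $c$ or $\lambda$.

\begin{theorem}\label{main}
Uniformly for $0\le c\le2$ and $\lambda\ge1$,
\[
T(c,\lambda)=\frac{V(c)}n\lambda^n+\lambda^{n-\frac m3}\mathcal A\big(\lambda^{2/3}(1-c)\big)+O\big(R(c,\lambda)\big).
\]
The same formula holds with $\mu_k\ge c\lambda_j$ in the definition of $T$. Moreover $\mathcal A(y)=O(\jb y^{(m-3)/2})$.
\end{theorem}

For $c$ away from $1$ the last two terms are $O(\lambda^{n-1})$, so the theorem contains \eqref{old}. It also shows how far \eqref{old} extends.

\begin{corollary}\label{cone}
For each $b_0<1$, formula \eqref{old} holds uniformly for $0\le a\le b\le b_0$. If $m\ge3$, it holds uniformly for $0\le a\le b\le1$. If $m\le2$ and $H$ is not totally geodesic, it is false for $[a,b]=[0,1]$.
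\end{corollary}

Next we describe the transition. Put $\nu=n-\frac{m+1}3$.

\begin{corollary}\label{edge}
For $y$ in a bounded set and $\lambda$ large,
\[
T(1-y\lambda^{-2/3},\lambda)=\mathcal P(y)\lambda^{n-\frac m3}+
\begin{cases}O(\lambda^\nu)&\text{in case (I)},\\ O(\lambda^{n-\frac m2+\eps})&\text{in case (II)}.\end{cases}
\]
In particular
\begin{equation}\label{forbidden}
\lim_{\lambda\to\infty}\lambda^{\frac m3-n}\sum_{\lambda_j\le\lambda,\ \mu_k>\lambda_j}N_{jk}
=\frac{(2\pi)^{-n}\pi^{m/2}}{(3n-m)\,3^{m/6}\,\Gamma(1+\frac m6)}\int_{SH}\kappa^{m/3}\,dv,
\end{equation}
and this limit vanishes if and only if $H$ is totally geodesic.
\end{corollary}

Both exponents $\nu$ and $n-\frac m2$ are attained on spheres. We do not know whether the $\eps$ in case (II) can be removed. The sharp remainder also gives the slope one counterpart of the ladder theorem \cite[Theorem 1.3]{WXZ1}.

\begin{theorem}\label{ladder}
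In case (I), let $w=w(\lambda)\to\infty$ with $w=o(\lambda^{1/3})$. Then
\[
\lim_{\lambda\to\infty}\frac1{w\lambda^\nu}\sum_{\lambda_j\le\lambda,\ |\mu_k-\lambda_j|\le w}N_{jk}
=\frac{4(2\pi)^{-n}\pi^{m/2}}{\nu\,3^{(m+4)/6}\,\Gamma(\frac{m+4}6)}\int_{SH}\kappa^{(m-2)/3}\,dv .
\]
\end{theorem}

These results come from a smoothed estimate. Let $r_0>0$ be a small constant depending on $M$ and $H$. Fix an even Schwartz function $\rho>0$ with $\int\rho=1$ and $\operatorname{supp}\widehat\rho\subset(-r_0/2,r_0/2)$. Put $\Theta(x)=\int_x^\infty\rho$ and $\eta=1-c$, and define
\begin{align*}
\Sigma(\mu,\tau)&=\sum_{j,k}N_{jk}\,\rho(\tau-\lambda_j)\,\Theta(\mu-\mu_k),\\
W(c,\tau)&=\frac{\omega_m\tau^{n-1}}{(2\pi)^n}\int_{SH}\Big[\Phi\big(2\eta,(\kappa/\tau)^{2/3}\big)-\Phi(2\eta,0)\Big]dv .
\end{align*}

\begin{theorem}\label{smooth}
For $\lambda$ large, $0\le c\le2$ and $|b|\le\lambda^{1/4}$,
\begin{align}
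\Sigma(c\tau+b,\tau)&\lesssim R\qquad(\lambda/4\le\tau\le2\lambda),\label{upper}\\
\int_{\lambda/2}^\lambda\Sigma(c\tau+b,\tau)\,d\tau&=\int_{\lambda/2}^\lambda\big(V(c)\tau^{n-1}+W(c,\tau)\big)\,d\tau+O(\jb bR).\label{asymp}
\end{align}
\end{theorem}

To prove this we write $\Sigma$ as an integral over geodesic segments of $H$. We move the length variable into the complex plane near zero and subtract the flat model. What remains is to replace the difference between arc and chord by its cubic Taylor term. Near a zero of $\kappa$ this replacement is invalid pointwise, and the zeros may be of infinite order. We show that it is valid on average along the geodesic flow of $H$.

Section \ref{EX} treats sharpness. Section \ref{TAUB} deduces the other results from Theorem \ref{smooth}. Section \ref{SMOOTH} proves that theorem, apart from the comparison of phases, which occupies Section \ref{PHASE}.

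\section{Examples}\label{EX}

\subsection{Subspheres of $S^n$}

The frequencies of $S^n$ are $\sqrt{N(N+n-1)}$, $N=0,1,\dots$. As in \cite{WXZ1,WXZ2}, gaps in the joint spectrum force large remainders.

\begin{proposition}
For a great sphere $S^d\subset S^n$, the remainder in Theorem \ref{main} at $c=1-\frac1{4\lambda}$ has size $\approx\lambda^{n-m/2}$. For a round $d$-sphere of Euclidean radius $\frac12$ in $S^n$, the remainder is not $o(\lambda^\nu)$ uniformly in $|1-c|\le1/\lambda$.
\end{proposition}

\begin{proof}
A harmonic of degree $N$ restricts on a great sphere to a sum of harmonics of degree at most $N$. So $N_{jk}\ne0$ implies $\mu_k^2\le(1-\frac m{N+n-1})\lambda_j^2$. Hence $T(1-\frac1{4\lambda},\lambda)=0$ for large $\lambda$. On the other hand $\mathcal A=0$ and $V(1-\frac1{4\lambda})\approx\lambda^{-m/2}$.

On the small sphere $\kappa=\sqrt3$, and the frequencies are $2\sqrt{L(L+d-1)}$. Thus $\mu_k-\lambda_j\in\frac12\Z+O(1/\lambda)$ when $\mu_k,\lambda_j\approx\lambda$. If $\lambda/2<\lambda_j\le\lambda$ and $\frac1{5\lambda}\le\mu_k/\lambda_j-1\le\frac2{5\lambda}$, then $\mu_k-\lambda_j\in[\frac1{10},\frac25]$, which is impossible for large $\lambda$. So $T(c,\lambda)-T(c,\lambda/2)$ takes the same value at $c=1+\frac1{5\lambda}$ and at $c=1+\frac2{5\lambda}$. The corresponding main terms differ by $(\frac15(1-2^{-\nu-1})\mathcal P'(0)+o(1))\lambda^\nu$, and $\mathcal P'(0)>0$ by \eqref{Pprime} below.
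\end{proof}

\subsection{A Circle in the Plane}

The following formal computation checks the constant in \eqref{forbidden} and is not used later. For the unit circle in $\R^2$, the analogue of $T(1,\lambda)$ is $\int_0^\lambda\tau\sum_{|k|>\tau}J_k(\tau)^2\,d\tau$. Insert $J_k(\tau)\approx(2/\tau)^{1/3}\Ai((2/\tau)^{1/3}(k-\tau))$ and $\int_0^\infty\Ai^2=\Ai'(0)^2$. The coefficient of $\lambda^{5/3}$ is then $\frac352^{4/3}\Ai'(0)^2\approx0.1013$. Formula \eqref{forbidden} gives $(5\sqrt\pi\,3^{1/6}\Gamma(\frac76))^{-1}\approx0.1013$.

\section{Proofs of Theorems \ref{main}, \ref{ladder}, and the Corollaries}\label{TAUB}

\subsection{The Airy Profile}

For $r>0$, let $\mathcal C_r$ be the contour which runs clockwise along the quarter circle from $ir$ to $r$, and then along $[r,\infty)$.

\begin{lemma}\label{airy}
For $u\in\R$, $\beta\ge0$ and $r>0$,
\begin{equation}\label{airycontour}
\frac1\pi\re\int_{\mathcal C_r}(-is)^{-\frac m2-1}e^{i(\beta^3s^3/3-us)}\,ds=\frac{\Phi(u,\beta)}{\Gamma(\frac m2+1)} .
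\end{equation}
For $\beta>0$ we have $|\Phi(u,\beta)-\Phi(u,0)|\lesssim\beta^{3/2}(\beta+|u|)^{(m-3)/2}$.
\end{lemma}

\begin{proof}
The map $s\mapsto-\bar s$ conjugates the integrand. By Cauchy's theorem, the left side of \eqref{airycontour} is therefore $\frac1{2\pi}$ times the integral over $\im s=1$. On this line $\Gamma(\frac m2+1)(-is)^{-m/2-1}=\int_0^\infty y^{m/2}e^{isy}dy$. The identity follows from Fourier inversion if $\beta=0$, and from the integral defining $\Ai$ if $\beta>0$.

Since $\Phi$ is homogeneous of degree $m/2$, it suffices to prove the bound for $\beta=1$. For $u\le4$ it follows from the decay of $\Ai$ at $+\infty$. For $u\ge4$ take $r=1/u$. We must bound
\[
\int_{\mathcal C_r}s^{-\frac m2-1}e^{-ius}(e^{is^3/3}-1)\,ds .
\]
The arc contributes $O(u^{m/2-3})$. If $m\ge3$, the ray contributes at most a constant times $\int_{1/u}^\infty s^{-m/2-1}\min(1,s^3)\,ds\lesssim u^{(m-3)/2}$.

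If $m\le2$, the ray contributes $O(1/u)$, which suffices. Indeed, on $[1/u,1]$ the amplitude has bounded variation. On $[1,\infty)$ we treat the two exponentials separately. Van der Corput's first derivative test gives $O(1/u)$, except for the phase $s^3/3-us$ on $[\sqrt u/2,2\sqrt u]$. There the second derivative test gives $O(u^{-3/4}u^{-1/4})$.
\end{proof}

The bound in the lemma increases with $\beta$, and $\kappa$ is bounded. Hence $\mathcal A(y)=O(\jb y^{(m-3)/2})$. For the same reason, and by homogeneity,
\begin{equation}\label{Wfacts}
|W(c,\tau)|\lesssim\tau^{n-2}(|\eta|+\tau^{-2/3})^{\frac{m-3}2},\qquad
\int_0^\lambda W(c,\tau)\,d\tau=\lambda^{n-\frac m3}\mathcal A(\lambda^{2/3}\eta).
\end{equation}

In case (I) the function $\mathcal P$ is $C^1$. If $\kappa>0$, this holds because $\Phi(\cdot,1)$ is smooth. If $m\ge3$, then $\partial_u\Phi$ is $\frac m2$ times the function $\Phi$ belonging to $m-2$. It is therefore $O((|u|+\beta)^{m/2-1})$, and dominated convergence applies. The Mellin transform \cite[\S9.10]{DLMF}
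\[
\int_0^\infty x^{\alpha-1}\Ai(x)\,dx=\frac{\Gamma(\alpha)}{3^{(\alpha+2)/3}\,\Gamma(\frac{\alpha+2}3)}\qquad(\alpha>0)
\]
shows that $\mathcal P(0)$ is the right side of \eqref{forbidden}. In case (I) it also gives
\begin{equation}\label{Pprime}
\mathcal P'(0)=\frac{2(2\pi)^{-n}\pi^{m/2}}{(\nu+1)\,3^{(m+4)/6}\,\Gamma(\frac{m+4}6)}\int_{SH}\kappa^{(m-2)/3}\,dv .
\end{equation}

\subsection{Proofs of Theorem \ref{main} and the Corollaries}

We follow the principle of \cite[Theorem 1.5]{WXZ1}: the cost of smoothing is the mass near the boundary of the region. Here the slanted side of the cone is estimated only after integrating along it. We use Parseval's identity and the pointwise Weyl law \cite{Ho68} in the form
\begin{equation}\label{weyl}
\sum_{\lambda_j\le\lambda}\sum_kN_{jk}=\sum_{\lambda_j\le\lambda}\int_H|e_j|^2dV_H=\frac{V(0)}n\lambda^n+O(\lambda^{n-1}).
\end{equation}

Note that $R\gtrsim1$. Let $\lambda$ be large, and put $I=(\lambda/2,\lambda]$ and $x_{jk}=\mu_k-c\lambda_j$. Define
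\[
N_I=\sum_{\lambda_j\in I}\sum_kN_{jk}\,\delta_{x_{jk}},\qquad \Psi(x)=\int\rho(a)\Theta(ca-x)\,da .
\]
For $|b|\le\lambda^{1/5}$, the difference $\int_I\Sigma(c\tau+b,\tau)\,d\tau-\int\Psi(x-b)\,dN_I(x)$ equals
\[
\sum_{j,k}N_{jk}\int\big(\mathbf 1_I(\lambda_j+a)-\mathbf 1_I(\lambda_j)\big)\rho(a)\Theta(ca+b-x_{jk})\,da .
\]
Each integral is $O(\jb{\dist(\lambda_j,\partial I)}^{-K})$ for every $K$, with an extra factor $\lambda^{-K}$ if $x_{jk}<-\lambda^{1/4}$. By \eqref{weyl}, the terms with $x_{jk}<-\lambda^{1/4}$ or $\dist(\lambda_j,\partial I)>\lambda/8$ contribute $O(1)$. The other terms contribute $O(R)$, because \eqref{upper} with the shift $-\lambda^{1/4}$ gives
\[
\sum_{|\lambda_j-\tau|\le1,\ x_{jk}\ge-\lambda^{1/4}}N_{jk}\lesssim R\qquad(\lambda/4\le\tau\le2\lambda).
\]
So \eqref{asymp} yields
\begin{equation}\label{taub}
\int\Psi(x-b)\,dN_I(x)=\int_I\big(V(c)\tau^{n-1}+W(c,\tau)\big)\,d\tau+O(\jb bR),\qquad|b|\le\lambda^{1/5}.
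\end{equation}

The main term does not depend on $b$. Also $\Psi'>0$, and $\Psi'\gtrsim1$ on $[-1,1]$ uniformly in $c$. Subtracting \eqref{taub} at $b+1$ from \eqref{taub} at $b$ gives $N_I([b,b+1])\lesssim\jb bR$ for $|b|\le\lambda^{1/5}-1$. Now $\Psi-\mathbf 1_{(0,\infty)}$ decays rapidly and $N_I(\R)\lesssim\lambda^n$. Hence both $N_I((0,\infty))$ and $N_I([0,\infty))$ equal $\int\Psi\,dN_I+O(R)$.

Finally, sum over the intervals $2^{-i}I$ and use \eqref{Wfacts}. The errors $R(c,2^{-i}\lambda)$ decrease geometrically, and bounded frequencies contribute $O(1)$. This proves Theorem \ref{main}.

The second term in the theorem is $O(\lambda^{n-1}(|\eta|+\lambda^{-2/3})^{(m-3)/2})$. Subtracting two tails gives the first two claims of Corollary \ref{cone}. Corollary \ref{edge} follows from $V(1-\eta)=m^{-1}C_{H,M}(2\eta)_+^{m/2}+O(|\eta|^{m/2+1})$. The last claim of Corollary \ref{cone} follows from \eqref{forbidden} and \eqref{weyl}. \qed

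\subsection{Proof of Theorem \ref{ladder}}

Fix $\alpha\in(0,1]$, and let $\theta\to\infty$ with $\theta=o(\lambda^{1/3})$. Corollary \ref{edge} gives
\[
\sum_{\lambda_j\le\alpha\lambda,\ |\mu_k/\lambda_j-1|\le\theta/\lambda}N_{jk}=\big(2\mathcal P'(0)\alpha^{\nu+1}+o(1)\big)\theta\lambda^\nu .
\]
For $\alpha\lambda<\lambda_j\le\alpha'\lambda$, the ladder lies between the cones with $\theta=w/\alpha'$ and $\theta=w/\alpha$. Use finer and finer partitions of $[\alpha_0,1]$. The part of the ladder sum with $\lambda_j>\alpha_0\lambda$, divided by $w\lambda^\nu$, then tends to
\[
2\mathcal P'(0)\int_{\alpha_0}^1\alpha^{-1}\,d(\alpha^{\nu+1})=2\mathcal P'(0)\frac{\nu+1}\nu(1-\alpha_0^\nu).
\]

Split the rest into dyadic blocks $\lambda'/2<\lambda_j\le\lambda'$, on which $|\mu_k/\lambda_j-1|\le2w/\lambda'$. If $\lambda'\ge w^3$, the block contributes $O(w\lambda'^\nu)$, by Corollary \ref{edge} and because $\mathcal P\in C^1$. If $\lambda'\le w^3$, it contributes $O(\lambda'^n(w/\lambda')^{m/2})$ by Theorem \ref{main}. The total is $O(w(\alpha_0\lambda)^\nu+w^{1+3\nu})$, and $w^{3\nu}=o(\lambda^\nu)$. Let $\alpha_0\to0$ and use \eqref{Pprime}. \qed

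\section{Proof of Theorem \ref{smooth}}\label{SMOOTH}

\subsection{The Setup}

Let $X$ be $M$ or $H$, with $\ell=\dim X$, distance $d_X$, and $P_X=\sqrt{-\Delta_X}$. Take $10r_0$ smaller than $1$ and than both injectivity radii. Put $D=-(2\sigma)^{-1}\partial_\sigma$. We use the Hadamard parametrix (\cite[\S\S17.4--17.5]{Ho3}, \cite[Chapters 2--3]{So}) in the following form. For each $K$ there is an $L$ such that, for $|t|\le r_0$ and $d_X(x,y)\le r_0$,
\begin{equation}\label{had}
\cos(tP_X)(x,y)=\sum_{p\le L}\frac{u_p^X(x,y)}{(2\pi)^\ell}\int_{\R^\ell}e^{id_X(x,y)\xi_1}\,(D^p\cos t\sigma)\big|_{\sigma=|\xi|}\,d\xi
\end{equation}
modulo a $C^K$ function vanishing to order $K$ at $t=0$. The $u_p^X$ are smooth and real, and $u_0^X(x,x)=1$. We may take them symmetric, since the left side is.

The functions $B_\alpha(\sigma,s)=(\sigma/s)^\alpha J_\alpha(\sigma s)$ are even and entire in $s$, and $\partial_\sigma B_\alpha=\sigma B_{\alpha-1}$. Set
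\[
E_X(\sigma,x,y)=(2\pi)^{-\ell/2}\sum_{p\le L}2^{-p}u_p^X(x,y)\,B_{\ell/2-p}\big(\sigma,d_X(x,y)\big).
\]
Fix a real even $\chi\in C_c^\infty(-r_0,r_0)$ equal to $1$ on $[-r_0/2,r_0/2]$, and put $\rho_\lambda(a)=\rho(a)\chi(r_0\lambda^{-1/4}a)$.

\begin{lemma}\label{kernels}
Let $L$ be large and $\lambda/10\le\tau\le10\lambda$. Modulo $O(\lambda^{-2n})$, the kernels of $1-\Theta(\tau-P_X)$ and $\rho(\tau-P_X)$ vanish for $d_X\ge r_0/2$. For $d_X\le r_0$ they equal, with the same error,
\[
\int\rho_\lambda(a)E_X(\tau+a,x,y)\,da\quad\text{and}\quad\int\rho_\lambda(a)\,\partial_\sigma E_X(\tau+a,x,y)\,da .
\]
\end{lemma}

\begin{proof}
Up to a negligible error, the first operator is $G(P_X)$ with $G=\mathbf 1_{[-\tau,\tau]}*\rho$. Here $\widehat G(t)=2\widehat\rho(t)\sin(\tau t)/t$, and finite propagation speed gives the support statement. Integrate \eqref{had} against $\widehat G/2\pi$. This replaces $\cos t\sigma$ by $G(\sigma)$. The remainder contributes $O(\lambda^{1-K})$ by integration by parts in $t$.

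We may next replace $G$ by $\widetilde G(\sigma)=\int_{|\sigma|-\tau}^\infty\rho_\lambda$, since the difference is even and $O(\lambda^{-\infty})$ in the Schwartz topology. Polar coordinates and $p+1$ integrations by parts give
\begin{align*}
(2\pi)^{-\ell/2}\int e^{is\xi_1}(D^p\widetilde G)(|\xi|)\,d\xi
&=\int_0^\infty (D^p\widetilde G)(\sigma)\,\partial_\sigma B_{\ell/2}(\sigma,s)\,d\sigma\\
&=2^{-p}\int\rho_\lambda(\sigma-\tau)B_{\ell/2-p}(\sigma,s)\,d\sigma .
\end{align*}
For the second operator, use $\partial_\tau G$ in place of $G$.
\end{proof}

Let $\gamma_v$ be the geodesic of $H$ with initial velocity $v\in SH$. Define the signed chord
\[
\phi_v(s)=\operatorname{sgn}(s)\,d_M\big(\gamma_v(-s/2),\gamma_v(s/2)\big),\qquad|s|\le2r_0 .
\]

\begin{lemma}\label{chord}
We have $\phi_v(s)=s-s^3g(v,s)$, where $g\ge0$ is smooth and even in $s$, and $g_0(v):=g(v,0)=\kappa(v)^2/24$.
\end{lemma}

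\begin{proof}
Let $\gamma$ be a unit speed geodesic of $H$. In normal coordinates of $M$ at $\gamma(0)$, write $\gamma(s)=s\gamma_1+\frac12s^2\gamma_2+\frac16s^3\gamma_3+O(s^4)$. Then $\gamma_2=\mathrm{II}(\gamma_1,\gamma_1)$. The Euclidean speed is $1+O(s^3)$, so $\gamma_1\cdot\gamma_3=-|\gamma_2|^2$ and $|\gamma(s)|^2=s^2-|\gamma_2|^2s^4/12+O(s^5)$. Thus the smooth even function $\phi_v^2$ equals $s^2(1-\kappa(v)^2s^2/12+O(s^4))$. Take the square root. Finally $g\ge0$ because $d_M\le d_H$.
\end{proof}

\subsection{The Range $0\le c\le1/2$}

Here $R\approx\lambda^{n-1}$, so \eqref{upper} follows from \eqref{weyl}. Put $q(t)=(2\pi)^{-m}\vol S^{m-1}(1-t^2)^{m/2-1}$. We claim that
\begin{equation}\label{single}
\sum_j\rho(\tau-\lambda_j)N_{jk}=\tau^{m-1}q(\mu_k/\tau)+O(\tau^{m-2})\qquad\text{uniformly for }\mu_k\le\tfrac34\tau .
\end{equation}
By the proof of Lemma \ref{kernels}, the kernel of $\rho(\tau-P_M)$ restricts on $H\times H$ to $\sum_p\int D^p[\rho_\lambda(\sigma-\tau)]K_{\sigma,p}\,d\sigma+O(\lambda^{-2n})$, where
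\[
K_{\sigma,p}(x,y)=(2\pi)^{-n}\sigma^{n-1}\chi(d_H(x,y))\,u_p^M(x,y)\int_{S_xM}e^{-i\sigma\,\theta\cdot\exp_x^{-1}y}\,d\theta .
\]
Let $\chi_1\in C_c^\infty(-0.9,0.9)$ be even and equal to $1$ on $[-0.8,0.8]$. Then $\chi_1(P_H/\sigma)$ is a semiclassical pseudodifferential operator with parameter $1/\sigma$ \cite[Chapter 14]{Zw}. To compose it with $K_{\sigma,p}$, we apply $K_{\sigma,p}$ in local coordinates to $e^{i\sigma y\cdot\xi}$ times a symbol supported where $|\xi|_y\le0.9$.

Write $\theta=(\theta',\sqrt{1-|\theta'|^2}\,\theta'')$ with $\theta'\in T_xH$ and $\theta''\in S^{m-1}$. Then $d\theta=(1-|\theta'|^2)^{m/2-1}d\theta'd\theta''$. For small $r_0$ the phase is nonstationary in $y$ unless $|\theta'|\le0.95$. The direction of $\exp_x^{-1}y$ is within $O(r_0)$ of $T_xH$, so stationarity in $\theta'$ then forces $y=x$. For each $\theta''$ the only critical point is thus $y=x$, $\theta'=\xi$. In coordinates orthonormal at $x$, its Hessian is $\left(\begin{smallmatrix}*&-I\\-I&0\end{smallmatrix}\right)$.

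By stationary phase, $\sigma^{1-m}K_{\sigma,p}\chi_1(P_H/\sigma)$ is a semiclassical pseudodifferential operator with principal symbol $u_p^M(x,x)(q\chi_1)(|\xi|)$. It differs from $u_p^M(x,x)(q\chi_1)(P_H/\sigma)$ by $O(1/\sigma)$ in norm. Take the diagonal matrix element at $\psi_k$ and use $\|D^p\rho_\lambda(\cdot-\tau)\|_{L^1}\lesssim\tau^{-p}$. This proves \eqref{single}.

Multiply \eqref{single} by $1-\Theta(c\tau+b-\mu_k)$ and sum over $k$. The terms with $\mu_k>\frac34\tau$ are negligible. We sum the others by parts, using Weyl's law on $H$ with remainder $O(\jb\mu^{d-1})$. The result is $(V(0)-V(c))\tau^{n-1}+O(\jb b\tau^{n-2})$. Lemma \ref{kernels} on the diagonal gives $\sum_{j,k}\rho(\tau-\lambda_j)N_{jk}=V(0)\tau^{n-1}+O(\tau^{n-2})$. Since $W=O(\tau^{n-2})$ by \eqref{Wfacts}, we obtain \eqref{asymp}.

\subsection{A Contour Integral}

From now on $1/2\le c\le2$. Set
\[
U=\lambda|\eta|+\lambda^{1/3},\qquad r=1/U,\qquad \bar n=(n+d)/2 .
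\]
Then $\frac1{2\lambda}\le r\le\lambda^{-1/3}$ and $\lambda^{\bar n}U^{m/2-1}\lesssim R$. By Lemma \ref{kernels},
\begin{equation}\label{conv}
\Sigma(\mu,\tau)=\iint\rho_\lambda(a)\rho_\lambda(a')\,\mathcal T(\mu+a',\tau+a)\,da\,da'+O(\lambda^{-1}),
\end{equation}
where
\[
\mathcal T(\mu,\tau)=\int_H\partial_\sigma E_M(\tau,x,x)-\int_{H\times H}\chi(d_H(x,y))\,\partial_\sigma E_M(\tau,x,y)E_H(\mu,x,y).
\]

Put $x=\gamma_v(-s/2)$ and $y=\gamma_v(s/2)$ with $s>0$. The geodesic flow preserves $dv$, so $dV_H(x)dV_H(y)=s^{d-1}J(x,y)\,ds\,dv$. The Jacobian $J$ of the exponential map is smooth and symmetric, and $J(x,x)=1$. The functions
\[
w_{pq}(v,s)=2^{-p-q}\chi(s)\,(u_p^Mu_q^HJ)(x,y)
\]
are smooth and even in $s$, and $w_{00}(v,0)=1$.

On $0\le s\le r$ we replace $w_{pq}$ and $\phi_v$ by their Taylor polynomials in $s$ of a large fixed degree. Since $r\le\lambda^{-1/3}$, this changes $\mathcal T$ by $O(\lambda^{-1})$. \emph{On the arc of $\mathcal C_r$, the symbols $w_{pq}$ and $\phi_v$ denote these polynomials.}

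\begin{lemma}\label{contour}
Let $F$ be even, entire and real on $\R$. Let $\alpha=d/2-q$ with $q\ge0$ an integer. Then
\[
\int_0^rF(s)s^{d-1}B_\alpha(\mu,s)\,ds-\delta_{q0}\frac{(2\pi)^{d/2}F(0)}{\vol S^{d-1}}
=\re\int_{ir}^rF(s)s^{d-1}(\mu/s)^\alpha H^{(1)}_\alpha(\mu s)\,ds,
\]
where the last integral is along the quarter circle.
\end{lemma}

\begin{proof}
Deform the path to run from $ir$ down to $ir'$, around to $r'$, and out to $r$. Since $H_\alpha^{(1)}(iy)=\frac2\pi i^{-\alpha-1}K_\alpha(y)$, the first piece is $i^{2q-1}$ times a real number. On the last piece $\re H^{(1)}_\alpha=J_\alpha$. As $s\to0$, the integrand is $o(1/|s|)$ if $q\ge1$. If $q=0$ it is asymptotic to $-i\pi^{-1}2^{d/2}\Gamma(d/2)F(0)/s$. On the small arc $\int ds/s=-i\pi/2$. Let $r'\to0$.
\end{proof}

The lemma absorbs the diagonal term of $\mathcal T$. Modulo $O(\lambda^{-1})$ we get
\begin{equation}\label{Tcontour}
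\mathcal T(\mu,\tau)=-\frac{\re}{(2\pi)^{\bar n}}\sum_{p,q}\int_{SH}\int_{\mathcal C_r}w_{pq}\,\tau B_{\frac n2-1-p}(\tau,\phi_v)\,s^{d-1}\Big(\frac\mu s\Big)^{\frac d2-q}H^{(1)}_{\frac d2-q}(\mu s)\,ds\,dv .
\end{equation}

On $\mathcal C_r$ the arguments of the Bessel functions lie in a region $|z|\gtrsim1$, $|\arg z|\le3\pi/4$. There $J_\alpha=\frac12(H_\alpha^{(1)}+H^{(2)}_\alpha)$, and Hankel's expansion \cite[\S10.17]{DLMF} reads
\[
H^{(1),(2)}_\alpha(z)=\sqrt{\tfrac2{\pi z}}\;e^{\pm i(z-\frac{\alpha\pi}2-\frac\pi4)}h_\alpha^\pm(z),\qquad (z\partial_z)^k(h_\alpha^\pm-1)=O_k(1/|z|).
\]
Let $\lambda/4\le\tau\le2\lambda$ and $|a|,|b|\le2\lambda^{1/4}$. Write
\[
\mathcal I[A]=\frac{\tau^{\bar n-1}}{\pi(2\pi)^{\bar n}}\re\int_{SH}\int_{\mathcal C_r}(-is)^{-\frac m2-1}A\,ds\,dv .
\]
Then \eqref{Tcontour} becomes
\begin{equation}\label{TA}
\mathcal T(c\tau+b,\tau+a)=\sum_\pm\mathcal I\big[e^{i\tau(cs\pm\phi_v)}A_\pm\big]+O(\lambda^{-1}).
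\end{equation}
Here $A_\pm=0$ for $s\ge r_0$. The term $p=q=0$ of $A_\pm$ is
\begin{multline*}
\iota_\pm\,w_{00}\Big(\frac{s}{\phi_v}\Big)^{\frac{n-1}2}\Big(1+\frac a\tau\Big)^{\frac{n-1}2}\Big(c+\frac b\tau\Big)^{\frac{d-1}2}e^{i(bs\pm a\phi_v)}\\
\times h^\pm_{n/2-1}\big((\tau+a)\phi_v\big)\,h^+_{d/2}\big((c\tau+b)s\big),
\end{multline*}
with constants $|\iota_+|=1$ and $\iota_-=1$. The value of $\iota_-$ comes from $-e^{i\pi(n-1)/4}e^{-i\pi(d+1)/4}=(-i)^{-m/2-1}$. The other terms have the same form, with an extra factor of size $(|s|/\lambda)^{p+q}$.

Put $c_d=c^{(d-1)/2}$ and
\[
A_\pm^0=\iota_\pm c_d\,h^\pm_{n/2-1}(\tau s)\,h^+_{d/2}(c\tau s).
\]
Let $\|A\|=\sup_\tau(|A|+\lambda|\partial_\tau A|)$ and $b_*=1+|a|+|b|$. On $\mathcal C_r$ we have $1/\lambda\lesssim|s|$, and $e^{i(bs\pm a\phi_v)}$ is bounded and independent of $\tau$. Comparing factor by factor, we find
\begin{equation}\label{amps}
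\|A_\pm\|+\|A^0_\pm\|\lesssim1,\qquad\|A_\pm-A_\pm^0\|\lesssim b_*\min(1,|s|),\qquad\|A_-^0-c_d\|\lesssim\frac1{\lambda|s|}.
\end{equation}
The exponentials in \eqref{TA} are bounded on the arc, because $\lambda|\eta|r\le1$ and $\lambda r^3\le1$. Hence $|\mathcal T|\lesssim\lambda^{\bar n-1}U^{m/2}\lesssim R$. By \eqref{conv}, this proves \eqref{upper}.

\subsection{Subtracting the Models}

Define
\[
f=cs-\phi_v(s)=s^3g(v,s)-\eta s,\qquad f_0=s^3g_0(v)-\eta s,
\]
with the convention that $f=f_0$ for $s>r_0$. The two main terms are
\begin{equation}\label{models}
V(c)\tau^{n-1}=\sum_\pm\mathcal I\big[e^{i\tau(c\pm1)s}A^0_\pm\big],\qquad W(c,\tau)=\mathcal I\big[e^{i\tau f_0}-e^{-i\tau\eta s}\big].
\end{equation}
The second identity is \eqref{airycontour} with $u=\tau\eta$ and $\beta=\frac12(\tau\kappa^2)^{1/3}$. For the first, Lemma \ref{contour} shows that the right side is
\[
\vol H\,\Big(k_1(0)-\int_{\R^d}k_1k_2\,dx\Big),
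\]
where
\[
k_1(x)=(2\pi)^{-n}\int_{\xi\in\R^n,\ |\xi|=\tau}e^{ix\cdot\xi'}\,dS(\xi),\qquad k_2(x)=(2\pi)^{-d}\int_{\xi'\in\R^d,\ |\xi'|\le c\tau}e^{ix\cdot\xi'}d\xi',
\]
and $\xi'$ denotes the first $d$ coordinates. The integral converges absolutely, since $k_1k_2=O(|x|^{-\bar n})$. Insert a Gaussian factor, apply Fourier inversion, and pass to the limit. The expression in parentheses is then $(2\pi)^{-n}$ times the area of $\{|\xi|=\tau,\ |\xi'|>c\tau\}$, as required.

We now estimate $\mathcal T-V(c)\tau^{n-1}-c_dW$ after averaging in $\tau$. Let $\mathcal M[A]=\lambda^{-\bar n}\int_{\lambda/2}^\lambda\tau^{\bar n-1}A\,d\tau$. If $\im z,\im z'\ge-C/\lambda$, then
\begin{equation}\label{ibp}
\begin{split}
|\mathcal M[e^{i\tau z}A]|&\lesssim\|A\|\jb{\lambda z}^{-1},\\
|\mathcal M[(e^{i\tau z}-e^{i\tau z'})A]|&\lesssim\|A\|\min(1,\lambda|z-z'|)\big(\jb{\lambda z}^{-1}+\jb{\lambda z'}^{-1}\big).
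\end{split}
\end{equation}
The first bound is one integration by parts. The second follows from the first, on absorbing $e^{i\tau(z-z')}-1$ into $A$ when $\lambda|z-z'|\le1$.

By \eqref{TA} and \eqref{models}, the quantity to be estimated is $\mathcal I[Q_1+Q_2+Q_3+Q_4]+O(\lambda^{-1})$, where
\begin{align*}
Q_1&=e^{i\tau f}(A_--A_-^0),& Q_3&=(e^{i\tau f}-e^{-i\tau\eta s})(A_-^0-c_d),\\
Q_2&=c_d(e^{i\tau f}-e^{i\tau f_0}),& Q_4&=e^{i\tau(cs+\phi_v)}A_+-e^{i\tau(c+1)s}A_+^0 .
\end{align*}
The phases in $Q_4$ have size $\approx|s|$. So \eqref{amps} and \eqref{ibp} give
\[
|\mathcal M[Q_3]|+|\mathcal M[Q_4]|\lesssim\frac{b_*}\lambda+\min\Big(|s|^2,\frac1{\lambda|s|}\Big).
\]
Integrate this against $|s|^{-m/2-1}|ds|$ over $\mathcal C_r$. The first summand gives $O(b_*U^{m/2}/\lambda)$. The second gives $O(\lambda^{-1/2})$ if $m=1$, $O(1)$ if $m=2$, and $O(U^{m/2-1})$ if $m\ge3$. Since $U\le2\lambda$, all of these are $O(b_*U^{m/2-1})$.

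On the arc $|Q_1|+|Q_2|\lesssim b_*r+\lambda r^5\lesssim b_*r$, which again contributes $O(b_*U^{m/2-1})$. On the ray, $Q_1$ and $Q_2$ contribute $O(b_*\mathcal E_1)$ and $O(\mathcal E_2)$, where
\begin{align*}
\mathcal E_1&=\int_{SH}\int_r^\infty s^{-\frac m2-1}\min(1,s)\jb{\lambda f}^{-1}\,ds\,dv,\\
\mathcal E_2&=\int_{SH}\Big|\int_r^{r_0}s^{-\frac m2-1}\mathcal M[e^{i\tau f}-e^{i\tau f_0}]\,ds\Big|\,dv .
\end{align*}

\begin{proposition}\label{phase}
We have $\mathcal E_1+\mathcal E_2\lesssim\lambda^{-\bar n}R$.
\end{proposition}

Granting this, we have shown that
\[
\int_{\lambda/2}^\lambda\big(\mathcal T(c\tau+b,\tau+a)-V(c)\tau^{n-1}-c_dW(c,\tau)\big)\,d\tau=O(b_*R).
\]
Since $c_d-1=O(|\eta|)$, the bound \eqref{Wfacts} allows us to replace $c_d$ by $1$. Now \eqref{conv} gives \eqref{asymp}. \qed

\section{Proof of Proposition \ref{phase}}\label{PHASE}

Put $\zeta=|\eta|+1/\lambda\le2$. The required bound is $U^{m/2-1}$ in case (I), and $(\lambda\zeta)^{m/2-1}\zeta^{-\eps}$ in case (II). We use dyadic scales $S\in2^\Z r_0$ and write
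\[
X=X(v,S)=\lambda S\big(|\eta|+g_0(v)S^2\big).
\]
By Lemma \ref{chord}, $|f-f_0|\lesssim s^5$. By \eqref{ibp}, $\mathcal E_1+\mathcal E_2\lesssim\int_{SH}\int_r^\infty s^{-m/2-1}Y\,ds\,dv$, where
\[
Y=\big(\min(1,s)+\min(1,\lambda|f-f_0|)\big)\big(\jb{\lambda f}^{-1}+\jb{\lambda f_0}^{-1}\big).
\]
We state two lemmas, deduce the proposition, and then prove them.

\begin{lemma}\label{mono}
If $|g-g_0|+|s\partial_sg|\le g_0/2$ on $[S,2S]$, then
\[
\frac1S\int_S^{2S}\jb{\lambda f}^{-1}ds\lesssim\frac{\log(2\jb X)}{\jb X}.
\]
The same bound always holds for $f_0$.
\end{lemma}

\begin{lemma}\label{key}
Let $\theta=1/2$ if $m=1$, and $\theta=0$ otherwise. For every $\delta>0$ and $S\le r_0/2$,
\[
\frac1S\int_{SH}\int_S^{2S}Y\,ds\,dv\lesssim_\delta\zeta^{-2\delta}\,S\log^2(1/S)\,\jb{\lambda\zeta S}^{-\theta}.
\]
\end{lemma}

\subsection{Summation over Scales}

\emph{Suppose $m\ge3$.} For $s\le\lambda^{-1/4}$ we have $Y\lesssim s$, and this range contributes $O(U^{m/2-1})$. The range $s\ge r_0$ contributes $O(1)$. Since $\zeta\ge1/\lambda$, Lemma \ref{key} bounds the rest by $O(\lambda^{(m-2)/8+3\delta})$. For $\delta=1/72$ this is $O(\lambda^{(m-2)/6})=O(U^{m/2-1})$.

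\smallskip
\emph{Suppose we are in case} (II). For $s\le r_0\zeta/2$ and $r_0$ small we have $s^2g,\,s^2g_0\le\zeta/4$. Hence $\jb{\lambda f},\jb{\lambda f_0}\gtrsim\jb{\lambda\zeta s}$. Also $\min(1,\lambda s^5)\le s^{3/2}\jb{\lambda\zeta s}^{1/2}$. Thus
\[
Y\lesssim s\jb{\lambda\zeta s}^{-1}+s^{3/2}\jb{\lambda\zeta s}^{-1/2}.
\]
This range contributes $O((\lambda\zeta)^{-1/2})$ if $m=1$. If $m=2$ it contributes $O(\log(4/\zeta))$, because $r\ge\frac1{2\lambda}$.

By Lemma \ref{mono}, the range $s\ge r_0$ contributes $O(\jb{\lambda\eta}^{-1/2})=O((\lambda\zeta)^{-1/2})$. Only $O(\log(4/\zeta))$ dyadic scales remain. By Lemma \ref{key}, each contributes $O((\lambda\zeta)^{m/2-1}\zeta^{-2\delta}\log^2(4/\zeta))$. Take $\delta=\eps/3$.

\smallskip
\emph{Suppose $m\le2$ and $\kappa>0$.} Take $r_0$ so small that $|g-g_0|+|s\partial_sg|\le g_0/100$ for $s\le r_0$. Now $\jb{X(v,s)}\gtrsim Us+\lambda s^3$. Lemma \ref{mono} gives
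\[
\mathcal E_1\lesssim\sum_{S\ge r/2}S^{1-m/2}(US)^{-3/4}\lesssim U^{m/2-1}.
\]
We claim that
\begin{equation}\label{E2}
\mathcal E_2\lesssim\int_0^{2r_0}s^{-\frac m2-1}\frac{\min(1,\lambda s^5)}{Us+\lambda s^3}\,ds .
\end{equation}
If $\eta>0$, put $s_0=(\eta/g_0)^{1/2}$ and $I_0=[0.9s_0,1.1s_0]\cap[r,r_0]$. Otherwise let $I_0$ be empty. Off $I_0$ we have $|f|,|f_0|\gtrsim s(|\eta|+s^2)$, and \eqref{ibp} gives the claimed bound.

On $I_0$ the first $s$-derivatives of $f$ and $f_0$ are at least $\eta$, and the second derivatives are $O(\eta/s_0)$. Also $|\partial_s(f-f_0)|\lesssim s_0^4$. When $\lambda\eta s_0\ge1$ we integrate by parts once in $s$, treating $e^{i\tau(f-f_0)}-1$ as an amplitude if $\lambda s_0^5\le1$. Otherwise we take absolute values. This gives
\[
\Big|\int_{I_0}s^{-\frac m2-1}(e^{i\tau f}-e^{i\tau f_0})\,ds\Big|\lesssim s_0^{-m/2}\min(1,\lambda s_0^5)\jb{\lambda\eta s_0}^{-1}.
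\]
As $X(v,s_0)=2\lambda\eta s_0$, the right side is dominated by the part $[s_0/2,s_0]$ of the integral in \eqref{E2}. This proves \eqref{E2}.

If $m=2$, the integrand in \eqref{E2} is at most $1$. If $m=1$, use $Us+\lambda s^3\ge(U\lambda)^{1/2}s^2$ to get
\[
\mathcal E_2\lesssim U^{-1/2}\int_0^\infty\frac{\min(1,\lambda s^5)}{(\lambda s^5)^{1/2}}\,\frac{ds}s\lesssim U^{-1/2}.
\]
This proves the proposition. \qed

\begin{proof}[Proof of Lemma \ref{mono}]
If $|\eta|\ge12g_0S^2$, then $|f|\ge|\eta|S/2$ and $X\approx\lambda|\eta|S$. Otherwise $X\approx\lambda g_0S^3$, and $\partial_s(f/s)=s(2g+s\partial_sg)\ge g_0S$. In that case $|f|\ge g_0S^2|s-s_*|$ for some $s_*\in[S,2S]$, and we integrate.
\end{proof}

\subsection{The Chord along a Geodesic}

Fix a unit speed geodesic $\gamma$ of $H$. Write $g(t,s)=g(\dot\gamma(t),s)$, and similarly $g_0(t)$ and $f(t,s)$. All constants below are uniform in $\gamma$.

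The first lemma says that $g$ is close to $g_0$ away from a few points of $\gamma$.

\begin{lemma}\label{scale}
Given $\delta>0$, there is a set $Z\subset\R$ with $O_\delta(\zeta^{-\delta})$ elements and the following property. For $t\in[0,1]$, the distance $\ell(t)=\dist(t,Z)$ is at most $r_0$, and
\[
|g(t,s)-g_0(t)|+|s\partial_sg(t,s)|\le C_\delta\Big(\frac s{\ell(t)}\Big)^2\big(g_0(t)+\zeta\big)\qquad(0<s\le\ell(t)).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{compare}
0\le g(t,s)\le4\max_{|t'-t|\le|s|/2}g_0(t').
\end{equation}
Let $s>0$ and $t_1=t-s/2$. Put $\varrho(t')=d_M(\gamma(t_1),\gamma(t'))$ for $t'>t_1$, and $z=1-\varrho'\ge0$. Small balls of $M$ are convex, so the distance from $\gamma(t_1)$ has nonnegative Hessian. The acceleration of $\gamma$ has length $\kappa$ and is orthogonal to $\dot\gamma$. Hence $z'\le\kappa\sqrt{1-\varrho'^2}\le\kappa\sqrt{2z}$. Since $z(t_1+)=0$, we get $z\le\frac12(t'-t_1)^2\max\kappa^2$. Integration gives $s^3g\le\frac16s^3\max\kappa^2$, which is \eqref{compare}.

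Fix an integer $k\ge1+1/\delta$, and let $h=c_1\zeta^\delta\le r_0$ with $c_1$ small. For $t_0\in h\Z\cap[0,1]$, let $P$ be the Taylor polynomial of $g$ of degree $k$ at $(t_0,0)$. Then $\|g-P\|_{C^2}\le\zeta$ on $|t-t_0|\le2h$, $|s|\le h$. There the polynomial $p(t)=P(t,0)+2\zeta$ satisfies $g_0+\zeta\le p\le g_0+3\zeta$. Let $Z$ consist of $h\Z\cap[0,1+h]$ and the real parts of the complex roots of all these polynomials $p$.

Take $t\in[t_0,t_0+h]$, and put $\ell=\ell(t)\le h$. Factoring $p$ shows that $p(t')\le2^kp(t)$ for $|t'-t|\le\ell$. By \eqref{compare}, $|P(t,s)|\lesssim p(t)$ for $|s|\le\ell$. Markov's inequality for polynomials then gives $|\partial_s^2P|\lesssim p(t)\ell^{-2}$ on this interval. The same bound follows for $\partial_s^2g$. Since $\partial_sg(t,0)=0$, the lemma follows.
\end{proof}

Near the exceptional points we need further information only for hypersurfaces.

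\begin{lemma}\label{hyper}
If $m=1$ and $r_0$ is small, then for $0<s\le r_0$,
\[
|\eta|\lesssim s^{-1}|f|+|\partial_tf|+|\partial_sf|+s|\partial_t^2f|+s|\partial_s^2f| .
\]
\end{lemma}

\begin{proof}
If $\eta\le0$, then $f\ge|\eta|s$. Let $\eta>0$. Use the coordinates $t_1=t-s/2$ and $t_2=t+s/2$, so that $\partial_1\partial_2=\frac14\partial_t^2-\partial_s^2$. We may assume that $s^{-1}|f|$, $|\partial_1f|$ and $|\partial_2f|$ are at most $\eta/2$. We must then show $|\partial_1\partial_2f|\gtrsim\eta/s$.

Put $x_i=\gamma(t_i)$. Let $T_i$ be the unit tangent at $x_i$ of the $M$-geodesic from $x_1$ to $x_2$. Let $\theta_i$ be its angle with $\dot\gamma(t_i)$, and put $V_i=\dot\gamma(t_i)-(\cos\theta_i)T_i$. By the first variation formula, $|\partial_if|=|c-\cos\theta_i|$. Hence $1-\cos\theta_i\approx\eta$. The function $\Delta=d_H-d_M$ on $H\times H$ satisfies $\Delta(x_1,x_2)=f+\eta s\approx\eta s$. By Lemma \ref{chord}, $\eta\lesssim s^2$, and so $|V_i|\approx\sqrt\eta$.

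We next use Glaeser's argument for nonnegative functions. By Lemma \ref{chord}, the second derivatives of $\Delta$ are $O(s)$ within distance $s/2$ of $(x_1,x_2)$. Taylor's formula gives $0\le\Delta-\varrho|\nabla\Delta|+Cs\varrho^2$ for $0\le\varrho\le s/2$. Taking $\varrho$ to be a small multiple of $\sqrt\eta$, we get $|\nabla\Delta|\lesssim s\sqrt\eta$.

The projection of $T_i$ to $T_{x_i}H$ is $\dot\gamma(t_i)\pm\nabla_{x_i}\Delta$. So the projection of $V_i$ to $T_{x_i}H$ is $O(\eta+s\sqrt\eta)=O(s|V_i|)$. Thus $V_i$ lies within an angle $O(s)$ of the normal line of $H$ at $x_i$. By Gauss's lemma in $M$,
\[
\partial_1\partial_2f=\frac{V_1\cdot(d\exp_{x_1})^{-1}V_2}{d_M(x_1,x_2)} .
\]
The map $(d\exp_{x_1})^{-1}$ is parallel transport up to $O(s^2)$, and the two normal lines are parallel up to $O(s)$. Hence $|\partial_1\partial_2f|\approx|V_1||V_2|/s\approx\eta/s$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

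The measure $dv$ is invariant under the geodesic flow. It therefore suffices to bound $S^{-1}\int_0^1\int_S^{2S}Y\,ds\,dt$ uniformly over geodesics $\gamma$. Note that $\jb X\ge\jb{\lambda\eta S}\approx\jb{\lambda\zeta S}$. With $\ell$ and $C_\delta\ge1$ from Lemma \ref{scale}, put $\omega=S/\ell(t)\ge S$. Call $t$ \emph{good} if $16C_\delta\,\omega^2\le1$.

\emph{Good points.} For $s\in[S,2S]$ we have $|g-g_0|+|s\partial_sg|\le(g_0+\zeta)/4$. If $g_0\ge\zeta$, Lemma \ref{mono} applies. If $g_0<\zeta$, then $\lambda s^3g\le\frac32r_0^2\jb{\lambda\eta s}$. Hence $\jb{\lambda f}\approx\jb X$, and the conclusion of that lemma again holds. Lemma \ref{scale} also gives $\lambda|f-f_0|\lesssim\omega^2\jb X$. Therefore
\[
\frac1S\int_S^{2S}Y\,ds\lesssim\big(S+\min(1,\omega^2\jb X)\big)\frac{\log(2\jb X)}{\jb X}\lesssim\frac{\omega\log(1/S)}{\jb X^{1/2}} .
\]
For the last step, put $z=\omega\jb X^{1/2}$ and use $\min(z,z^{-1})\log(2z^2/\omega^2)\lesssim\log(2/\omega)$. Finally,
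\[
\int_0^1\min(1,\omega)\,dt\lesssim\zeta^{-\delta}S\log(1/S).
\]
So the good points satisfy the required bound.

\emph{Other points.} These are covered by $O(\zeta^{-\delta})$ intervals $I'$ of length $S$. Since $Y\lesssim1$, we are done if $m\ge2$ or $\lambda|\eta|S\le1$. Assume then that $m=1$ and $\lambda|\eta|S\ge1$, so that $\zeta\approx|\eta|$. Lemma \ref{mono} handles the term $\jb{\lambda f_0}^{-1}$. It remains to show, for $Q=I'\times[S,2S]$, that
\begin{equation}\label{bad}
\iint_Q\jb{\lambda f}^{-1}\,dt\,ds\lesssim|\eta|^{-\delta}S^2(\lambda|\eta|S)^{-1/2}.
\end{equation}
This follows by summing over dyadic values of $\jb{\lambda f}$, once we prove
\begin{equation}\label{sublevel}
\big|\{(t,s)\in Q:\ |f|\le\vartheta|\eta|S\}\big|\lesssim|\eta|^{-\delta}S^2\vartheta^{1/2}\qquad(\vartheta>0).
\end{equation}

We may assume that $\vartheta$ is small. By Lemma \ref{hyper}, each point of the set in \eqref{sublevel} then satisfies
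\[
|\partial^if|\ge A_i:=c_2|\eta|S^{1-i}
\]
for some $i\in\{1,2\}$ and $\partial\in\{\partial_t,\partial_s\}$, where $c_2>0$ is a constant.

Fix $i$ and $\partial$, and a segment of $Q$ in the direction of $\partial$. Cut the segment into $O(|\eta|^{-\delta})$ pieces, of length at most a small multiple of $|\eta|^\delta$. On each piece $\partial^if$ is within $c_2|\eta|/4\le A_i/4$ of a Taylor polynomial $P$ of degree $O_\delta(1)$. The set $\{|P|\ge3A_i/4\}$ has $O_\delta(1)$ components. So $\{|\partial^if|\ge A_i\}$ is covered by $O(|\eta|^{-\delta})$ intervals on which $|\partial^if|\ge A_i/2$.

On each such interval, the set $\{|f|\le\vartheta|\eta|S\}$ has measure at most a constant times $(\vartheta|\eta|S/A_i)^{1/i}\lesssim\vartheta^{1/2}S$. Integrating in the other variable gives \eqref{sublevel}. This proves \eqref{bad} and the lemma. \qed

\end{document}
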